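\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ci}{\mathrm{ci}}
\newcommand{\Ex}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Sharp bounds for Minkowski sums of convex polygons]{Sharp bounds for convexly independent subsets of Minkowski sums of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an additive error of $10(m+n)$, the maximum size of a convex polygon in the Minkowski sum of a convex $m$-gon and a convex $n$-gon. For $m=n$, this size is
$\frac12 n\log_2 n+\frac{\ln 2}{8\ln 2-4}\,n\ln\ln n+O(n)$.
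This improves the bounds of Tiwary and of Skomra and Thomass\'e, and gives the optimal constant asked for by the latter authors.
\end{abstract}

\maketitle

\section{Introduction}

A finite subset of the plane is \emph{convexly independent} if each of its points is a vertex of its convex hull. For a finite set $X\subset\R^2$, let $\ci(X)$ be the maximum cardinality of a convexly independent subset of $X$. We study this quantity for a \emph{Minkowski sum} $P+Q=\{p+q\colon p\in P,\ q\in Q\}$. If $P$ and $Q$ are arbitrary sets of $n$ points, its maximum has order $n^{4/3}$. The upper bound is due to Eisenbrand, Pach, Rothvo\ss, and Sopher~\cite{EPRS}, and the lower bound to B\'ilka et al.~\cite{Bilka}. We are concerned with convex summands, that is, with the function
\[
f(m,n)\coloneqq\max\{\ci(P+Q)\colon P,Q\text{ convexly independent},\ |P|=m,\ |Q|=n\}.
\]

Tiwary~\cite{Tiwary} proved that $f(m,n)=O((m+n)\log(m+n))$. Skomra and Thomass\'e~\cite{ST} showed that this has the right order for $m=n$: their construction gives $f(n,n)\ge\frac12n\log_2n+n$ when $n\ge 2$ is a power of two. They asked for the optimal constant in front of $n\log n$, and we know of no later improvement of either bound. Our main result determines $f(m,n)$ up to a linear term, for all $m$ and $n$. For nonnegative integers $a,b$, put $T(a,b)\coloneqq0$ if $ab=0$, and otherwise
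\begin{equation}\label{eq:T}
T(a,b)\coloneqq\max\bigl\{T(a_1,b_1)+T(a_2,b_2)+\min(a_1,b_2)\bigr\},
\end{equation}
where the maximum is over all \emph{splits} $(a,b)=(a_1,b_1)+(a_2,b_2)$ into two nonzero vectors of nonnegative integers.

\begin{theorem}\label{th:main}
For all $m,n\ge1$ we have $T(m,n)\le f(m,n)\le T(m,n)+10(m+n)$.
\end{theorem}

The one-variable analogue of \eqref{eq:T} is classical. It governs the number of edges spanned by $n$ vertices of a hypercube, and its solution is $\frac12n\log_2n+O(n)$, see~\cite{Hart,Agnarsson}. With two variables, a slightly unbalanced split gains an additional term. To describe it, define for $0<\theta<1$
\begin{gather*}
H(\theta)\coloneqq-\theta\ln\theta-(1-\theta)\ln(1-\theta),\\
c\coloneqq\frac{\theta(1-\theta)}{H},\qquad d\coloneqq\frac{c\,(1+c'H')^2}{2|c''|}.
\end{gather*}

\begin{theorem}\label{th:asymptotic}
Let $w\coloneqq m+n\ge3$ and $\theta\coloneqq m/w$.
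\begin{enumerate}
\item[(i)] For every fixed $\delta\in(0,\frac12)$, uniformly for $\theta\in[\delta,1-\delta]$,
\[
f(m,n)=c(\theta)\,w\ln w+d(\theta)\,w\ln\ln w+O(w).
\]
In particular,
\[
f(n,n)=\frac12\,n\log_2n+\frac{\ln2}{8\ln2-4}\,n\ln\ln n+O(n).
\]
\item[(ii)] As $w\to\infty$, uniformly over all $m,n\ge1$,
\[
f(m,n)=(1+o(1))\,c(\theta)\,w\ln w+O(w).
\]
\end{enumerate}
\end{theorem}

Thus the construction of~\cite{ST} has the optimal leading constant, but it can be improved by about $0.4486\,n\ln\ln n$ points. By (ii), Tiwary's bound can be divided by a factor of order $\log(n/m)$ when $n$ is much larger than $m$.

One motivation for studying $f$ is the problem of Erd\H{o}s and Moser~\cite{EM} on unit distances among the vertices of a convex $n$-gon. There the sums are required to lie on a circle, and the best upper bound we know is $n\log_2n+O(n)$, see F\"uredi~\cite{Furedi} and Aggarwal~\cite{Aggarwal}. With this in mind, Skomra and Thomass\'e asked whether the sums in their construction can be placed on a circle or a parabola. Using a different family of graphs, we obtain the same number of sums on a parabola.

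\begin{theorem}\label{th:parabola}
For every $n\ge1$ there are convexly independent sets $P,Q$ of size $n$ such that $P+Q$ has at least $\frac12n\lfloor\log_2n\rfloor$ points on the parabola $y=x^2/2$. If $n=2^k$, it has at least $(k+2)2^{k-1}$ such points.
\end{theorem}

\section{Proof of the main theorem}

As in~\cite{Tiwary,ST}, we work with chains rather than polygons.

\begin{definition}
A \emph{cup} is a finite set of points with distinct abscissas such that the slopes of the segments between consecutive points increase strictly from left to right. If they decrease strictly, the set is a \emph{cap}. A \emph{gap} of a cup is the difference between two consecutive abscissas.
\end{definition}

Cups are convexly independent, and sets of at most two points with distinct abscissas are both cups and caps.

We first describe the idea of the proof. A cup $S\subset P+Q$ defines a bipartite graph on $P$ and $Q$, with one edge for each point of $S$. Recurrence \eqref{eq:T} counts the edges of graphs obtained by repeatedly taking two graphs, on $P_1\uplus Q_1$ and $P_2\uplus Q_2$, and adding a matching between $P_1$ and $Q_2$. For the lower bound we flatten two configurations and glue them at an angle. This idea comes from~\cite{ST}, where the second configuration is a copy of the first. We can glue unrelated configurations by making the gaps of $Q$ grow very fast. For the upper bound we show that every graph arising from three cups has this recursive structure once a linear number of edges are deleted.

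We begin with the construction.

\begin{lemma}\label{le:construction}
For all integers $a,b\ge0$ and every $R\ge1$ there are cups $P$, $Q$, and $S\subset P+Q$, of sizes $a$, $b$, and $T(a,b)$, such that each gap of $Q$ is at least $R$ times the preceding one.
\end{lemma}

\begin{proof}
We use induction on $a+b$, the case $ab=0$ being clear. Take an optimal split in \eqref{eq:T} and let $k\coloneqq\min(a_1,b_2)$. Choose $(P_1,Q_1,S_1)$ for the parameters $(a_1,b_1,R)$. Then choose $(P_2,Q_2,S_2)$ for $(a_2,b_2,R_2)$, where $R_2\ge R$ exceeds the ratio of any two gaps of $P_1$. We may translate $P_i$ or $Q_i$, with $S_i$ following, and we may stretch a whole triple horizontally. We do this in three steps, ignoring conditions on objects that do not exist.
\begin{enumerate}
\item Give $P_1$ negative abscissas, and call the first $k$ of them $-\xi_1<\dots<-\xi_k$. Move $Q_1$ so far to the left that its abscissas are negative, their absolute values exceed $R$ times every gap of $Q_1$, and the last abscissa $-\xi_0$ of $S_1$ is smaller than $-\xi_1$.
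\item Stretch the second triple by a large factor, and move $Q_2$ so that its first abscissa is $1$. Call its first $k$ abscissas $1=\eta_1<\dots<\eta_k$.
\item Move $P_2$ far to the right, so that its abscissas are positive.
\end{enumerate}
For $\varepsilon>0$, consider the linear maps $\phi_1(x,y)=(x,\varepsilon y)$ and $\phi_2(x,y)=(x,x+\varepsilon y)$, which preserve cups. Set
\begin{gather*}
P\coloneqq\phi_1(P_1)\cup\phi_2(P_2),\qquad Q\coloneqq\phi_1(Q_1)\cup\phi_2(Q_2),\\
S\coloneqq\phi_1(S_1)\cup\{z_1,\dots,z_k\}\cup\phi_2(S_2),
\end{gather*}
where $z_i$ is the sum of the $i$th points of $\phi_1(P_1)$ and $\phi_2(Q_2)$. Then $S\subset P+Q$, and the gaps of $Q$ are as required if the factor in step~(2) is large.

Three points in the image of a single cup are in the correct position for every $\varepsilon>0$. By continuity, it suffices to check the other triples of consecutive points at $\varepsilon=0$, with strict inequalities. At $\varepsilon=0$, the first parts of $P,Q,S$ lie on the ray $\{y=0,\ x<0\}$ and the last parts on the ray $\{y=x>0\}$. A segment joining these rays has slope in $(0,1)$. This settles $P$ and $Q$, and also $S$ if $k=0$.

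For $k\ge1$, let $z_0$ be the last point of $\phi_1(S_1)$ and $z_{k+1}$ the first point of $\phi_2(S_2)$, when they exist. Then $z_i=(\eta_i-\xi_i,\eta_i)$ for all $i$, where $\eta_0=\xi_{k+1}=0$ and $\eta_{k+1}$ is the first abscissa of $S_2$. The abscissas of the $z_i$ increase, and the slope from $z_i$ to $z_{i+1}$ is $\rho_i/(1+\rho_i)\in(0,1)$, where
\[
\rho_i\coloneqq\frac{\eta_{i+1}-\eta_i}{\xi_i-\xi_{i+1}}>0.
\]
We have $\rho_1<\dots<\rho_{k-1}$ by the choice of $R_2$. The number $\rho_0$ is fixed in step~(1), so step~(2) ensures $\rho_0<\rho_1$ if $k\ge2$. Step~(3) makes $\rho_k$ larger than all the others. Hence $S$ is a cup of size $T(a,b)$ for small $\varepsilon>0$.
\end{proof}

We turn to the upper bound. Until the end of \cref{le:count}, fix three cups $P$, $Q$, and $S\subset P+Q$. For each point of $S$ choose one representation $p+q$, and call the pair $(p,q)$ an \emph{edge}. Let $E$ be the set of edges. The points of $P\uplus Q$ are the \emph{vertices}, and $P$ and $Q$ are the two \emph{classes}.

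Through each point of each of the three cups, choose a line that has the rest of that cup strictly above it. We may take all the slopes of these lines to be distinct. They increase from left to right along each cup. \emph{From now on we identify a vertex with the slope of its line}, so that vertices are real numbers. The slope chosen at the point of $S$ corresponding to an edge $e$ is denoted by $t_e$.

The segment between two consecutive points of $P$ has slope strictly between their chosen slopes. Hence there is a measure $\mu$ on $\R$, with positive density, such that the vector from $p$ to $p'$ is $\int_p^{p'}(1,s)\,d\mu(s)$ for all $p<p'$ in $P$. Let $\nu$ be such a measure for $Q$. For $t\in\R$, $p\in P$, and $q\in Q$, define the \emph{heights}
\[
h_t(p)\coloneqq\int_t^p(s-t)\,d\mu(s),\qquad h_t(q)\coloneqq\int_t^q(s-t)\,d\nu(s).
\]
The integrals are oriented, so heights are nonnegative. A height increases strictly when the vertex moves away from $t$ within its class, staying on the same side of $t$. It also increases strictly when $t$ moves away from the vertex. On each class, $h_t$ differs from the linear form $y-tx$ by a constant. Therefore, for any two distinct edges $e=(p,q)$ and $(p',q')$,
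\begin{equation}\label{eq:support}
h_{t_e}(p)+h_{t_e}(q)<h_{t_e}(p')+h_{t_e}(q').
\end{equation}
We refer to \eqref{eq:support} as \emph{comparing $e$ with $(p',q')$}.

An edge with ends $u<v$ is written $[u,v]$. Its \emph{type} is \emph{positive} if $u\in P$ and \emph{negative} if $u\in Q$. There are two symmetries, both of which switch the types: exchanging $P$ with $Q$, and the \emph{reflection} $x\mapsto-x$, which negates all slopes.

Put $E_0\coloneqq E$. Let $E_{k+1}$ consist of the edges of $E_k$ that share each of their two ends with a shorter edge of $E_k$ of the same type. Each step deletes at most one edge for each vertex and type, so
\begin{equation}\label{eq:loss}
|E\setminus E_3|\le6(|P|+|Q|).
\end{equation}
By definition, an edge $e=[u,v]\in E_{k+1}$ has two \emph{witnesses} $[u,v^-],[u^+,v]\in E_k$ of its own type, with $v^-<v$ and $u<u^+$. Comparing $e$ with them gives
\begin{equation}\label{eq:witness}
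h_{t_e}(v^-)>h_{t_e}(v),\quad h_{t_e}(u^+)>h_{t_e}(u),\quad\text{hence}\quad u<v^-<t_e<u^+<v.
\end{equation}
The next observation will be used twice.

\begin{lemma}\label{le:dichotomy}
Let $e=[p,q]\in E_1$ be positive and $e'=[q',p']\in E_1$ negative. Suppose that $t\coloneqq t_e<t'\coloneqq t_{e'}$ and $q'<q$. Then, possibly after reflecting and exchanging the roles of $e$ and $e'$, we have $h_{t'}(q)<h_{t'}(q')$ and $q<p'$.
\end{lemma}

\begin{proof}
The difference $h_s(q)-h_s(q')$ is strictly decreasing in $s$. So it is negative at $t'$ or positive at $t$, and the reflection exchanges these alternatives. In the first one, the witness $[q'^+,p']$ of $e'$ satisfies $q'^+>t'$ and $h_{t'}(q'^+)>h_{t'}(q')>h_{t'}(q)$. Thus $q<q'^+<p'$.
\end{proof}

Our aim is to cut the real line at a point crossed only by a matching of one type. To make this possible, we first change the way in which $P$ and $Q$ are interleaved. For $e=[u,v]\in E_3$ and $t=t_e$, we specify sets $L(e)$ and $R(e)$ of vertices that should end up to the left and to the right of $t$.
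\begin{itemize}
\item A vertex $z$ in the class of $u$ belongs to $L(e)$ if $z<t$ or $h_t(z)\le\frac12h_t(u)$. It belongs to $R(e)$ if some $[u',v']\in E_3$ of the same type as $e$ satisfies $t<u'\le z$ and $v'\le v$.
\item A vertex $z$ in the class of $v$ belongs to $R(e)$ if $z>t$ or $h_t(z)\le\frac12h_t(v)$. It belongs to $L(e)$ if some $[u',v']\in E_3$ of the same type as $e$ satisfies $z\le v'<t$ and $u\le u'$.
\end{itemize}
The set $L(e)$ meets each class in an initial segment, and $R(e)$ meets each class in a final segment. The reflection exchanges $L$ and $R$. These requirements never conflict, as we now show.

\begin{lemma}\label{le:consistent}
If $e,e'\in E_3$ and $z\in L(e)\cap R(e')$, then $t_{e'}<t_e$.
\end{lemma}

\begin{proof}
We may assume that $z\in P$. Suppose for contradiction that $t\coloneqq t_e\le t'\coloneqq t_{e'}$. If $e$ is negative and $e'$ is positive, then $z<t\le t'<z$, which is absurd. The case of two negative edges is the reflection of the case of two positive edges. Two cases remain.

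\emph{Case 1: $e=[p,q]$ is positive and $e'=[q',p']$ is negative.} Here $t<t'$. Consider the witnesses $[p^+,q]$ of $e$ and $[q',p'^-]$ of $e'$. By \eqref{eq:witness}, the condition $z\in L(e)\cap R(e')$ implies
\[
q'<p'^-<z<p^+<q.
\]
By \cref{le:dichotomy}, we may assume that $h_{t'}(q)<h_{t'}(q')$ and $q<p'$. If $p^+>t'$, then $h_{t'}(p^+)<h_{t'}(p')$, because $p^+<p'$. If $p^+<t'$, then $z<t'$, and $z\in R(e')$ gives $h_{t'}(p^+)<h_{t'}(z)\le\frac12h_{t'}(p')$. In both cases, comparing $e'$ with $[p^+,q]$ yields a contradiction.

\emph{Case 2: $e=[p,q]$ and $e'=[p',q']$ are positive.} There is a positive edge $\tilde e=[\tilde p,\tilde q]\in E_3$ with $t'<\tilde p\le z$ and $\tilde q\le q'$. Since $\tilde p\in L(e)$ and $\tilde p>t$, the witness $[p^+,q]$ of $e$ satisfies
\begin{equation}\label{eq:half}
2h_t(\tilde p)\le h_t(p)<h_t(p^+).
\end{equation}
In particular $\tilde p<p^+$. Let $X\coloneqq\mu[\tilde p,p^+]$. We show that $\nu[q,q']$ is both larger and smaller than $2X$.

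First note the following fact. If $[u,v]$ is a positive edge with slope $\tau$, and $[u',v']$ is a positive edge with $u<u'<v'<\tau$, then
\begin{equation}\label{eq:mass}
\nu[v',\tau]>\mu[u,u'].
\end{equation}
Indeed, comparing the first edge with the second gives
\[
(\tau-u')\,\mu[u,u']\le h_\tau(u)-h_\tau(u')<h_\tau(v')\le(\tau-v')\,\nu[v',\tau].
\]

Take a witness $e_1=[\tilde p,q_1]\in E_1$ of $\tilde e$, and witnesses $[\tilde p,q_0]$ and $[\tilde p^+,q_1]$ of $e_1$. Comparing $e$ with $[\tilde p,q_0]$ and using \eqref{eq:half}, we get $h_t(q_0)>h_t(q)$. As $q_0>\tilde p>t$, it follows that $q_0>q$. Together with \eqref{eq:witness}, this gives
\[
\tilde p<p^+<q<q_0<t_{e_1}<\tilde p^+<q_1<t_{\tilde e}<\tilde q\le q'.
\]
Applying \eqref{eq:mass} to $e_1$ and $[p^+,q]$ shows that $\nu[q,t_{e_1}]>X$. Applying it to $\tilde e$ and $[\tilde p^+,q_1]$ shows that $\nu[q_1,t_{\tilde e}]>X$. Hence $\nu[q,q']>2X$.

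For the reverse inequality, let $\lambda\coloneqq(\tilde p-t')/(\tilde p-t)\in(0,1]$. We have $s-t'\ge\lambda(s-t)$ for $s\ge\tilde p$, and $s-t'\le\lambda(s-t)$ for $s\le\tilde p$. By \eqref{eq:half},
\[
\int_{\tilde p}^{p^+}(s-t')\,d\mu\ge\lambda\bigl(h_t(p^+)-h_t(\tilde p)\bigr)>\lambda h_t(\tilde p)\ge h_{t'}(\tilde p).
\]
Therefore $h_{t'}(p^+)<2\int_{\tilde p}^{p^+}(s-t')\,d\mu\le2X(p^+-t')$. Since $q>p^+>t'$, comparing $e'$ with $[p^+,q]$ gives
\[
(p^+-t')\,\nu[q,q']\le h_{t'}(q')-h_{t'}(q)<h_{t'}(p^+)<2X(p^+-t').
\]
Thus $\nu[q,q']<2X$, a contradiction.
\end{proof}

For a vertex $z$, consider $\max\{t_e\colon z\in R(e)\}$, where an empty maximum is replaced by a fixed number below all the $t_e$. This quantity is nondecreasing on each class. By \cref{le:consistent}, it is smaller than $t_e$ whenever $z\in L(e)$. Adding small positive numbers that increase with $z$, we obtain \emph{positions} $z^*$ with the following properties. The map $z\mapsto z^*$ is strictly increasing on each class, it avoids all the $t_e$, and
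\[
z\in L(e)\implies z^*<t_e,\qquad z\in R(e)\implies z^*>t_e.
\]
For $e=[u,v]\in E_3$, let $I(e)$ be the open interval $(u^*,v^*)$. Since $u\in L(e)$ and $v\in R(e)$, we have $t_e\in I(e)$.

\begin{lemma}\label{le:intervals}
Let $e,e'\in E_3$ be distinct.
\begin{enumerate}
\item[(a)] If they have the same type and $I(e')\subset I(e)$, then $t_e\notin I(e')$.
\item[(b)] If they have the same type and each end of $I(e)$ is smaller than the corresponding end of $I(e')$, then $t_e<t_{e'}$.
\item[(c)] If they have different types, then $t_e\notin I(e')$ or $t_{e'}\notin I(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $e=[u,v]$ and $e'=[u',v']$, so that $u\le u'<v'\le v$. By \eqref{eq:support}, we cannot have $u'<t_e<v'$. Hence $u'\in R(e)$ or $v'\in L(e)$, as required. In (b), the point of $S$ given by $e$ has smaller abscissa than the one given by $e'$, so its slope is smaller too.

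For (c), exchanging $P$ and $Q$ if necessary, assume that $e=[p,q]$ is positive, $e'=[q',p']$ is negative, and $t\coloneqq t_e<t'\coloneqq t_{e'}$. Suppose that $t\in I(e')$ and $t'\in I(e)$. Then $q'\notin R(e)$ and $q\notin L(e')$, which means that
\begin{equation}\label{eq:outside}
q'<t<t'<q,\qquad h_t(q')>\tfrac12h_t(q),\qquad h_{t'}(q)>\tfrac12h_{t'}(q').
\end{equation}
These conditions are invariant under the symmetry in \cref{le:dichotomy}, so we may assume that $h_{t'}(q)<h_{t'}(q')$ and $q<p'$.

Starting from $e$, take successive witnesses $e_i=[p_i,q]\in E_i$ for $i=2,1,0$. For $i=1,2$, let $t_i\coloneqq t_{e_i}$ and let $[p_i,q_i]$ be the other witness of $e_i$. Comparing $e'$ with $e_0$ gives $h_{t'}(p_0)>h_{t'}(p')$. Since $p_0<q<p'$, this forces $p_0<t'$. By \eqref{eq:witness},
\[
q'<t<p_2<q_2<t_2<p_1<q_1<t_1<p_0<t'<q,
\]
and $h_{t_i}(q_i)>h_{t_i}(q)>h_{t'}(q)$ for $i=1,2$. The intervals $[q_2,t_2]$ and $[q_1,t_1]$ are disjoint and lie in $[q',t']$. Therefore
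\[
h_{t'}(q')\ge h_{t_2}(q_2)+h_{t_1}(q_1)>2h_{t'}(q),
\]
contrary to \eqref{eq:outside}.
\end{proof}

The existence of a good cut now follows by a purely combinatorial argument.

\begin{lemma}\label{le:cut}
Every nonempty $F\subset E_3$ contains an edge $e$ such that the edges $g\in F$ with $t_e\in I(g)$ all have the same type and form a matching.
\end{lemma}

\begin{proof}
Call an edge of $F$ \emph{maximal} if its interval is not contained in the interval of another edge of $F$ of the same type. Edges of the same type with a common vertex have nested intervals, so the maximal edges of one type form a matching. For maximal edges $e$ and $e'$, say that $e'$ \emph{blocks} $e$ in either of the following situations:
\begin{itemize}
\item their types differ and $t_e\in I(e')$;
\item their types agree and $t_e\in I(g)\subsetneq I(e')$ for some $g\in F$ of that type.
\end{itemize}
If $e$ is maximal and not blocked, then every $g\in F$ with $t_e\in I(g)$ is maximal and has the type of $e$. So it suffices to find such an $e$.

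By \cref{le:intervals}(a), no edge blocks itself. We claim that
\begin{equation}\label{eq:block}
e'\text{ blocks }e\implies t_e\in I(e')\ \text{ and }\ t_{e'}\notin I(e).
\end{equation}
For different types, this is \cref{le:intervals}(c). For equal types, assume by symmetry that $t_{e'}<t_e$. By maximality and (b), the ends of $I(e')$ are smaller than the corresponding ends of $I(e)$. By (a), the interval $I(g)$ is not contained in $I(e)$, so its left end is smaller than that of $I(e)$. By (a) again, $t_{e'}\notin I(g)$. Thus $t_{e'}$ lies to the left of $I(g)$, and hence to the left of $I(e)$. This proves \eqref{eq:block}.

Among the maximal edges that are not blocked by an edge of larger slope, choose $e$ with $t_e$ smallest. There is such an edge, because the maximal edge of largest slope qualifies. Suppose that $e'$ blocks $e$. Then $t_{e'}<t_e$, so $e'$ is blocked by some $e''$ with $t_{e''}>t_{e'}$. By \eqref{eq:block}, we have $t_e\in I(e')$ and $t_{e''}\notin I(e')$, whence $t_{e'}<t_e<t_{e''}$. The interval $I(e'')$ contains $t_{e'}$ and $t_{e''}$, so it contains $t_e$. As $e''$ does not block $e$, these two edges have the same type. By maximality and (b), the left end of $I(e)$ is smaller than that of $I(e'')$. Hence $t_{e'}\in I(e)$, contrary to \eqref{eq:block}.
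\end{proof}

\begin{lemma}\label{le:count}
We have $|S|\le T(|P|,|Q|)+6(|P|+|Q|)$.
\end{lemma}

\begin{proof}
We prove by induction on $|P'|+|Q'|$ that, for $P'\subset P$ and $Q'\subset Q$, the set $F$ of edges of $E_3$ between $P'$ and $Q'$ has size at most $T(|P'|,|Q'|)$. If $F\ne\emptyset$, take $e$ from \cref{le:cut} and divide the vertices according to whether $z^*<t_e$. Both parts are nonempty. The edges between them form a matching, and their ends in $P$ all lie in the same part. Calling this part the first one, we obtain a split with at most $\min(a_1,b_2)$ crossing edges, and the claim follows from \eqref{eq:T}. It remains to apply \eqref{eq:loss}.
\end{proof}

We can now pass from cups to polygons.

\begin{proof}[Proof of \cref{th:main}]
The lower bound follows from \cref{le:construction}. For the upper bound, let $P$, $Q$, and $S\subset P+Q$ be convexly independent, with $|P|=m$ and $|Q|=n$. After a generic rotation, each of these sets is the disjoint union of a cup and a cap. Choose one representation $p+q$ for each point of $S$.

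No three points form both a cup and a cap. Hence, for fixed $q$, at most two points $p$ of the cap of $P$ have $p+q$ in the cup of $S$. The same holds with $P$ and $Q$ exchanged, and with cups and caps exchanged. After discarding at most $4(m+n)$ points of $S$, we may therefore assume that the cup of $S$ lies in the sum of the two cups, and its cap in the sum of the two caps. We apply \cref{le:count} to the cups, and to the caps rotated by a half-turn. Since $T$ is superadditive by \eqref{eq:T}, at most $T(m,n)+6(m+n)$ points remain.
\end{proof}

\section{Proof of the asymptotic estimates}

By \cref{th:main}, it is enough to prove \cref{th:asymptotic} for $T(a,b)$, with $w=a+b$ and $\theta=a/w$. Informally, the best split has parts of sizes about $b$ and $a$. Making the proportions $a_i/(a_i+b_i)$ of the two parts differ by $\Delta$ enlarges the matching by an amount of order $w\Delta$. Because $c$ is concave, it also costs an amount of order $w\Delta^2\ln w$. The net gain has order $w/\ln w$ at best, and these gains add up to order $w\ln\ln w$ over all levels of the recursion.

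For the formal proof, we set $c(0)=c(1)=0$ and record two properties of $c$.

\begin{lemma}\label{le:c}
We have $c''\le-\frac1{12}$ on $(0,1)$. Moreover, if $x,\theta\in[0,1]$, $y=1-x$, and $\gamma\ge c(\theta)$, then
\begin{equation}\label{eq:entropy}
\min\bigl(x\theta,y(1-\theta)\bigr)\le\gamma H(x)-2\gamma xy\,|x-1+\theta|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell(\theta)\coloneqq(\theta-1)/\ln\theta=\int_0^1\theta^s\,ds$. Then $\ell''\le-\int_0^1s(1-s)\,ds=-\frac16$ on $(0,1)$. We have $c(\theta)=M(\ell(\theta),\ell(1-\theta))$, where $M(u,v)=uv/(u+v)$. The function $M$ is concave, and its two partial derivatives are positive with sum at least $\frac12$. The chain rule gives the first assertion.

The function $x\mapsto c(\theta)H(x)-\min(x\theta,y(1-\theta))$ vanishes at $0$, $1-\theta$, and $1$. Between these points its second derivative is at most $-4c(\theta)$. So it is at least $2c(\theta)x(1-\theta-x)$ for $x\le1-\theta$, and at least $2c(\theta)y(x-1+\theta)$ for $x\ge1-\theta$. This proves \eqref{eq:entropy} for $\gamma=c(\theta)$. The general case follows because $H(x)\ge2xy$.
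\end{proof}

We compare $T(a,b)$ with $w\varphi(\theta,\Lambda)$, where $\Lambda$ is $\ln w$ plus a constant and
\[
\varphi(\theta,\Lambda)\coloneqq g(\theta)\Lambda+D(\theta)\ln\Lambda+\kappa\Lambda^{-1/2}.
\]
Here $\kappa=\pm1$, and $g,D$ are smooth on $(0,1)$ with $g''<0$. They will be modifications of $c,d$ near the ends of the interval.

Describe a split by $x=(a_1+b_1)/w$, $y=1-x$, and $\Delta=\theta_1-\theta_2$, where $\theta_i=a_i/(a_i+b_i)$. Then $\theta_1=\theta+y\Delta$ and $\theta_2=\theta-x\Delta$, so that
\[
\min(a_1,b_2)/w=\min\bigl(x\theta,y(1-\theta)\bigr)+xy\Delta.
\]
Define the \emph{excess} of the split by
\[
\Ex\coloneqq x\varphi(\theta_1,\Lambda+\ln x)+y\varphi(\theta_2,\Lambda+\ln y)+\min(a_1,b_2)/w-\varphi(\theta,\Lambda).
\]
To prove an upper bound by induction we need $\Ex\le0$ for all splits. To prove a lower bound we need $\Ex\ge0$ for one split. Put
\[
D_g\coloneqq\frac{c\,(1+g'H')^2}{2|g''|},\qquad\Delta_*\coloneqq\frac{1+g'H'}{|g''|\Lambda}.
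\]

\begin{lemma}\label{le:expansion}
Suppose that $\theta$ ranges over a compact subinterval of $(0,1)$ on which $D=D_g$. If $x=1-\theta+O(1/\Lambda)$ and $\Delta=O(1/\Lambda)$, then, as $\Lambda\to\infty$,
\begin{align*}
\Ex={}&\min\bigl(x\theta,y(1-\theta)\bigr)-g(\theta)H(x)-\tfrac12\theta(1-\theta)|g''(\theta)|\Lambda(\Delta-\Delta_*)^2\\
&+\tfrac\kappa2H(\theta)\Lambda^{-3/2}+O(\Lambda^{-2}\ln\Lambda).
\end{align*}
\end{lemma}

\begin{proof}
Up to errors $O(\Lambda^{-2}\ln\Lambda)$, Taylor's formula shows that the three terms of $\varphi$ contribute respectively
\begin{gather*}
-g(\theta)H(x)+xy\bigl(\tfrac12g''(\theta)\Lambda\Delta^2+g'(\theta)\Delta\ln(x/y)\bigr),\\
-D(\theta)H(x)/\Lambda,\qquad\text{and}\qquad\tfrac\kappa2H(x)\Lambda^{-3/2}.
\end{gather*}
We add $\min(x\theta,y(1-\theta))+xy\Delta$. In all terms of size $O(1/\Lambda)$ we may replace $xy$, $\ln(x/y)$, and $H(x)$ by $\theta(1-\theta)$, $H'(\theta)$, and $H(\theta)$. It remains to complete the square:
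\[
\theta(1-\theta)\bigl(\tfrac12g''\Lambda\Delta^2+(1+g'H')\Delta\bigr)-\frac{D_gH}{\Lambda}=-\tfrac12\theta(1-\theta)|g''|\Lambda(\Delta-\Delta_*)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{th:asymptotic}(i)]
Let $J\coloneqq[\delta,1-\delta]$. In both halves of the proof we will have $g=c$ and $D=d$ on $J$.

\emph{Upper bound.} Take a smooth function $\chi\colon[0,1]\to[0,1]$ that equals $1$ on $J$ and vanishes near $0$ and $1$. Define $g$ on $[0,1]$ by $g=c$ on $J$ and $g''=\chi c''-(1-\chi)/24$. By \cref{le:c}, we have $g''\le-\frac1{24}$, $g\ge c$, and $g_0\coloneqq\min g>0$. Fix a positive $x_0<\min(\delta,e^{-1/g_0})$. Let $D\ge0$ be smooth on $[0,1]$ and equal to $D_g$ on $[x_0/2,1-x_0/2]$. Take $\kappa=-1$ and $\Lambda=\ln w+\Lambda_0$, where $\Lambda_0$ is a large constant. The implicit constants below do not depend on $\Lambda_0$.

We claim that $T(a,b)\le w\varphi(\theta,\Lambda)$ for all $(a,b)\ne(0,0)$. Since $\varphi>0$, this holds if $ab=0$, and it suffices to show that every split has $\Ex\le0$. Note that $\Lambda+\ln x$ and $\Lambda+\ln y$ lie in $[\Lambda_0,\Lambda]$. Hence the term $-\Lambda^{-1/2}$ makes a nonpositive contribution to $\Ex$, and the term $D\ln\Lambda$ contributes at most $O(xy\Delta^2\ln\Lambda)$. Also,
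\[
xg(\theta_1)+yg(\theta_2)-g(\theta)\le-xy\Delta^2/48.
\]
For large $\Lambda_0$ we obtain
\begin{equation}\label{eq:crude}
\Ex\le-xy\Lambda\Delta^2/96+g(\theta_1)\,x\ln x+g(\theta_2)\,y\ln y+\min(a_1,b_2)/w.
\end{equation}
If $\min(x,y)<x_0$, this is at most $-g_0H(x)+\min(x,y)\le0$. Otherwise, \eqref{eq:crude} and \eqref{eq:entropy} give
\[
\Ex\le-xy\Lambda\Delta^2/96-2g_0xy\,|x-1+\theta|+O(|\Delta|).
\]
Thus $\Ex>0$ is possible only if $\Delta=O(1/\Lambda)$ and $x=1-\theta+O(1/\Lambda)$. In that case $\theta\in[x_0/2,1-x_0/2]$, and \cref{le:expansion} together with \eqref{eq:entropy} gives
\[
\Ex\le-\tfrac12H(\theta)\Lambda^{-3/2}+O(\Lambda^{-2}\ln\Lambda)<0.
\]

\emph{Lower bound.} Let $g\coloneqq c-\psi$, where $\psi\ge0$ is smooth and convex on $[0,1]$, vanishes on $J$, and satisfies $\psi(0),\psi(1)\ge2$. Then $g\le-1$ outside some compact interval $J'\subset(0,1)$ containing $J$. Let $D$ be smooth on $[0,1]$ and equal to $D_g$ on $J'$. Take $\kappa=1$ and $\Lambda=\ln w+1$.

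We prove by induction that $T(a,b)\ge w(\varphi(\theta,\Lambda)-K)$ for a constant $K\ge0$. The choice of $K$ takes care of any bounded range of $w$, so let $w$ be large. If $\theta\notin J'$, then $\varphi<0$ and there is nothing to prove. If $\theta\in J'$, let $k$ be an integer nearest to $w\theta(1-\theta)(1+\Delta_*)$. Then $0\le k\le\min(a,b)$, and we use the split
\[
(a,b)=(k,b-k)+(a-k,k).
\]
It has $x=1-\theta$ and $k=w\theta(1-\theta)(1+\Delta)$, so $\Delta=\Delta_*+O(1/w)$. By \cref{le:expansion},
\[
\Ex=\psi(\theta)H(\theta)+\tfrac12H(\theta)\Lambda^{-3/2}+O(\Lambda^{-2}\ln\Lambda)>0,
\]
which completes the induction.

Finally, $c(\frac12)=1/(4\ln2)$, $c'(\frac12)=0$, and $c''(\frac12)=(1-2\ln2)/(\ln2)^2$. Hence $d(\frac12)=\ln2/(16\ln2-8)$, and taking $w=2n$ gives the formula for $f(n,n)$.
\end{proof}

For very unbalanced pairs, two estimates involving binomial coefficients are enough.

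\begin{lemma}\label{le:binomial}
Let $u,v\ge1$ be integers.
\begin{enumerate}
\item[(a)] If $a+b<\binom{u+v}{u}$, then $T(a,b)\le(u-1)a+(v-1)b$.
\item[(b)] If $\alpha=\binom{u+v-1}{u}$ and $\beta=\binom{u+v-1}{v}$, then $T(\alpha,\beta)\ge u\alpha=v\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use induction on $a+b$. In any split, $a_1+b_1<\binom{u+v-1}{u-1}$ or $a_2+b_2<\binom{u+v-1}{u}$. In the first case $u\ge2$. Apply the induction hypothesis with $(u-1,v)$ to the first part and with $(u,v)$ to the second, and use $\min(a_1,b_2)\le a_1$. The second case is symmetric.

For (b), use induction on $u+v$, the inequality being trivial if exactly one of $u,v$ is zero. By Pascal's rule, $(\alpha,\beta)$ splits into the pairs associated with $(u-1,v)$ and $(u,v-1)$, and this split has $a_1=b_2=\binom{u+v-2}{u-1}$. Hence $T(\alpha,\beta)\ge(u-1)a_1+ua_2+a_1=u\alpha$.
\end{proof}

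\begin{proof}[Proof of \cref{th:asymptotic}(ii)]
By symmetry and part (i), it suffices to consider $r\coloneqq b/a\to\infty$. In this regime $c(\theta)w\ln w\sim b\ln b/\ln r$.

Take $v=\lceil\ln(2b)/\ln(r/\ln r)\rceil$ and $u=\lceil vr/\ln r\rceil$. Then $\binom{u+v}{v}>(r/\ln r)^v\ge a+b$, and \cref{le:binomial}(a) gives
\[
T(a,b)\le vb\,(1+1/\ln r)=(1+o(1))\,b\ln b/\ln r+O(b).
\]

For the lower bound, take $v=\lfloor\ln b/\ln(e(r+2))\rfloor-1$ and $u=\lceil r\rceil v$. If $v\ge1$, the numbers in \cref{le:binomial}(b) satisfy $\beta\le(e(r+2))^v\le b/r$ and $\alpha\le\beta/r$. So $\lfloor b/\beta\rfloor(\alpha,\beta)\le(a,b)$ coordinatewise, and superadditivity gives $T(a,b)\ge vb\,(1-1/r)$. This inequality is trivial if $v\le0$. Hence $T(a,b)\ge(1-o(1))\,b\ln b/\ln r-O(b)$.
\end{proof}

\section{Proof of the theorem on the parabola}

Here the construction is explicit, and the underlying graph comes from the hypercube.

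\begin{proof}[Proof of \cref{th:parabola}]
For $0\le i<n$ with binary expansion $i=\sum_r\varepsilon_r2^r$, put
\begin{gather*}
x_i\coloneqq\sum_r\varepsilon_r5^r,\qquad z_i\coloneqq\frac12\sum_r\varepsilon_r25^r,\\
p_i\coloneqq(x_i,x_i^2-z_i),\qquad q_i\coloneqq(x_i,x_i^2+z_i).
\end{gather*}
If $r$ is the highest binary digit in which $i$ and $j$ differ, then
\[
(x_i-x_j)^2>\tfrac9{16}\,25^r>\tfrac{25}{48}\,25^r>|z_i-z_j|.
\]
Hence the line of slope $2x_i$ through $p_i$ has all other points $p_j$ strictly above it, and the same holds for $q_i$. So $P\coloneqq\{p_i\}$ and $Q\coloneqq\{q_i\}$ are cups.

Suppose that $j=i$, or that $j$ is obtained from $i$ by changing one binary digit from $1$ to $0$. Then $z_i-z_j=\frac12(x_i-x_j)^2$, and so
\[
p_i+q_j=\bigl(x_i+x_j,\tfrac12(x_i+x_j)^2\bigr).
\]
These points are distinct, because the base $5$ expansion of $x_i+x_j$ determines $i$ and $j$. Their number is $n$ plus the total number of ones in the binary expansions of $0,\dots,n-1$. For $n=2^k$, this is $(k+2)2^{k-1}$. In general, the digit $r$ equals $1$ at least $n/2-2^r$ times, and summing over $0\le r<\lfloor\log_2n\rfloor$ gives the stated bound.
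\end{proof}

\section{Final remarks}

Our results leave the linear term of $f(n,n)$ undetermined, and we have not tried to optimize the constant $10$ in \cref{th:main}. We also do not know whether the second term in \cref{th:asymptotic}(i) can be attained with all the sums on a parabola. The construction of \cref{le:construction} gives no control over the curve that carries them.

\cref{th:parabola} has a consequence for unit distances. Consider the strictly convex norm with unit ball $\{|y|+x^2/2\le1\}$; parabolic norms of this kind were used by Valtr~\cite{Valtr} for the unrestricted unit distance problem. Apply the map $(x,y)\mapsto(\varepsilon x,\varepsilon^2y)$, which preserves the parabola, to the sets $P$ and $Q$ above. For small $\varepsilon$, the flat cup $P-(0,1)$ and the flat cap $-Q$ together form a convex $2n$-gon. Its vertices determine at least $\frac12n\lfloor\log_2n\rfloor$ unit distances in this norm. So an $o(n\log n)$ bound for the problem of Erd\H{o}s and Moser cannot extend to all strictly convex norms.

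We were not able to replace the parabola by a circle. We recall a 2026 announcement by Kruer, Kohlmeyer, and Price of convex $n$-gons with $\Omega(n\log\log n)$ Euclidean unit distances. As we remember it, that construction also starts from a hypercube-like graph, so it may be related to the one in \cref{th:parabola}. We have not been able to consult it, and no proof here relies on it. Whether the order $n\log n$ is attainable on a circle remains, to our knowledge, open.

\end{document}
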